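\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\numberwithin{equation}{section}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\A}{\boldsymbol A}
\newcommand{\BB}{\boldsymbol B}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\nn}{{\boldsymbol\nu}}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\!\left(\begin{matrix}#3\\#4\end{matrix};#5\right)}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
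\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of the Hahn-Like Confluence Scheme]
{A Short Proof of the Confluence Scheme for Hahn-Like Multiple Orthogonality\\[0.4ex]
\mdseries\small Rational Symbols and a First-Order Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma\~nas has embedded the Jacobi-like and Laguerre-like multiple orthogonal
polynomials of Wolfs in an Askey-type scheme headed by a Hahn-like system on
a finite lattice. We give a short proof of this result. Up to a common
factor, the factorial moments of the Hahn-like weights are rational
functions of their order, and multiplication by the lattice variable acts on
them as a first-order difference operator. The type-II polynomial, the
type-I form, its hypergeometric components, and normality are read off from
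this operator.

Every other family in the scheme has an operator of the same shape, whose
coefficients converge along each of the twelve arrows. The confluence of the
polynomials, forms, components, and sectors then follows from Cramer's rule.
The argument also yields a necessary and sufficient condition for
near-diagonal normality, which allows coincident poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hahn polynomials degenerate to the Jacobi, Meixner, and Kravchuk
polynomials, and through these to the Laguerre, Charlier, and Hermite
polynomials \cite{KLS}. The classical multiple versions of these families
are treated in \cite{ACV,BDFMW}. A different extension uses weights whose
moments are quotients of products of Pochhammer symbols. Lima \cite{Lima}
found their type-II polynomials on the step-line. Wolfs \cite{Wolfs}
obtained both types for near-diagonal indices through the Mellin transform,
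which had served for the Jacobi--Pi\~neiro weights in \cite{SVA}.

Ma\~nas \cite{Manas} applied the Bernstein transform to the Jacobi-like
weights of Wolfs. His main result has two stages. The first solves the
near-diagonal type-II and type-I problems for the resulting Hahn-like
weights \cite[Section~4]{Manas}. The second carries the solution along the
twelve arrows
\begin{equation}\label{eq:scheme}
\begin{gathered}
 \mathrm H\to\mathrm J,\ \mathrm K,\ \mathrm{MII},\ \mathrm{MI};\qquad
 \mathrm K\to\mathrm{CII},\ \mathrm{CI};\qquad
 \mathrm{MII}\to\mathrm{CII},\ \mathrm{LI};\\
 \mathrm{MI}\to\mathrm{CI},\ \mathrm{LII};\qquad
 \mathrm{CII}\to\mathrm{He}^-;\qquad
 \mathrm{CI}\to\mathrm{He}^+.
\end{gathered}
\end{equation}
The letters denote the Hahn-, Jacobi-, Kravchuk-, Meixner-, Charlier-,
Laguerre-, and Hermite-like families. Continuous systems of mixed type are
studied in the companion papers \cite{ManasMixed,ManasJacobi}. We know of no
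proof of the scheme \eqref{eq:scheme} other than the one in \cite{Manas}.
Our purpose is to prove both stages with a single elementary tool.

In the first stage, the obstacle is a cancellation that has no counterpart
in the continuous case. Expanding the product $k^s\fall kr$ in falling
factorials writes a normalized moment as a sum of terms of order $r^{s-1}$,
and this sum must be shown to be $\mathrm O(r^{-1})$. In \cite{Manas} this
is done with an asymptotic estimate for alternating sums of Pochhammer
quotients. We multiply by one factor $k$ at a time. Each step then has only
two terms, with opposite limits at infinity (Lemma~\ref{lem:key}). Type-II
orthogonality becomes a one-line computation, normality follows by looking
at one pole, and the components follow from one partial-fraction identity.

In the second stage, \cite{Manas} uses separate reconstructions,
determinant evaluations, and asymptotic arguments for the various families
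and arrows. We observe that all the families are points of one
finite-dimensional space of operators, and that the arrows are convergent
paths in it. The objects to be followed solve linear systems that depend
continuously on the operator, so one argument covers every arrow.

Several ingredients are borrowed. The families, the scalings, and the
formulas to be proved come from \cite{Manas}, as do the division of moments
by a common factor and the use of continuity of matrix inversion. The space
$W_\mm$ below, and its role in both orthogonality problems, appear for the
continuous weights in \cite[Section~2]{Wolfs}. The partial-fraction step in
Theorem~\ref{thm:components} is the one that \cite{Wolfs,Manas} apply to
Cauchy transforms. The two kinds of families in
Section~\ref{sec:families} parallel the multiplicative and additive
ensembles of \cite{WolfsDerivative}. Treating Askey limits as continuity in
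a parameter space is an idea of Koornwinder \cite{Koornwinder}, and
inspecting an extreme pole is standard for rational solutions of difference
equations \cite{Abramov}. No result of these papers is assumed.

The proof gives a little more than was known.
Theorem~\ref{thm:normal} determines all normal near-diagonal indices,
including those with overlapping poles, which are left open in \cite{Manas}.
Two complements in \cite{Manas} concern only the weights and are not
revisited. One is the inequivalence of the two Meixner-like, and of the two
Charlier-like, systems. The other is the locally uniform convergence to the
continuous densities, with its consequence for the forms. Here weights and
forms converge weakly and in every moment, and pointwise when the limit is
discrete.

Section~\ref{sec:notation} introduces the Hahn-like weights, and
Section~\ref{sec:Hahn} proves the first stage. Section~\ref{sec:families}
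treats the other families together, and Section~\ref{sec:confluence} proves
the second stage.

\section{Notation and the Hahn-like weights}
\label{sec:notation}

We collect here our conventions and the only property of the weights that
will be needed, namely their factorial moments.

Write $(a)_r$ and $\fall xr$ for rising and falling factorials. Pochhammer
symbols of vectors are products over the entries, and a scalar is added to
every entry. Thus $(\bbeta)_{\mm+n}=\prod_h(\beta_h)_{m_h+n}$. The unit
vectors of $\mathbb R^q$ are $\ee_j$, their sum is $\one$, and inequalities
between vectors are entrywise.

Throughout, $\mm\in\Nzero^q$ is \emph{near the diagonal}, meaning that
$\abs{m_h-m_j}\le1$ for all $h,j$. Consequently
\begin{equation}\label{eq:near}
 \ee_j+s\one\le\mm\qquad\text{whenever }0\le s<m_j.
\end{equation}
We put $d=\abs\mm=\sum_jm_j\ge1$ and $n=d-1$, and call $j$ \emph{active} if
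$m_j>0$. Let $\mathcal P_\mm$ be the $d$-dimensional space of polynomial
tuples $\BB=(B_1,\dots,B_q)$ with $\deg B_j<m_j$.

Given weights $w_1,\dots,w_q$, a \emph{type-II polynomial} has degree $d$
and is orthogonal to $\sum_jB_jw_j$ for every $\BB\in\mathcal P_\mm$. A
\emph{type-I form} is such a sum whose moments vanish below order $n$ but
not at order $n$; the $B_j$ are its \emph{components}. The index $\mm$ is
\emph{normal} if the map sending $\BB$ to the moments of orders $0,\dots,n$
of $\sum_jB_jw_j$ is bijective. In that case both problems have solutions
that are unique up to a scalar.

Let $0<A_h<\beta_h$ for $1\le h\le q$. The Jacobi-like weight $\omega_j$ is
the density of a product $Y_j$ of $q$ independent beta variables with
parameters $(A_h,\beta_h+\delta_{h,j}-A_h)$. Its moments are
$(\A)_r/(\bbeta+\ee_j)_r$. The Hahn-like weights are the positive sequences
\[
 v_j(k)=\binom Nk\int_0^1x^k(1-x)^{N-k}\omega_j(x)\dd x,\qquad 0\le k\le N,
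\]
and we put $\widetilde v_j=v_j/\beta_j$. By the binomial theorem, the
Bernstein operator $\mathscr B_NP=\sum_kP(k)\binom Nkx^k(1-x)^{N-k}$ maps
$\fall kr$ to $\fall Nrx^r$. Hence, for all $r\in\Nzero$,
\begin{equation}\label{eq:moments}
 \sum_{k=0}^N\fall kr\,\widetilde v_j(k)=\frac{\mu(r)}{r+\beta_j},
 \qquad \mu(r)=\fall Nr\frac{(\A)_r}{(\bbeta)_r}.
\end{equation}
The factor $\mu(r)$ vanishes exactly for $r>N$, and
\begin{equation}\label{eq:theta}
 \mu(r+1)=\theta(r)\mu(r),\qquad
 \theta(r)=(N-r)\prod_{h=1}^q\frac{r+A_h}{r+\beta_h}.
\end{equation}

\section{Hahn-like type-II and type-I formulas}
\label{sec:Hahn}

We first describe how multiplication by $k$ acts on factorial moments. The
three theorems of this section are consequences of that description.

\subsection{Symbols and the multiplication operator}

Let $R$ be a rational function without poles in $[0,\infty)$. There is a
unique sequence $f$ on $\{0,\dots,N\}$ with
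\[
 \sum_{k=0}^N\fall krf(k)=\mu(r)R(r),\qquad r\in\Nzero,
\]
because these equations are triangular for $r\le N$ and trivial for $r>N$.
We say that $f$ has the \emph{symbol} $R$. Put $E_\xi(r)=1/(r+\xi)$. By
\eqref{eq:moments}, $\widetilde v_j$ has the symbol $E_{\beta_j}$. Since
$k\cdot\fall kr=r\fall kr+\fall k{r+1}$, it follows from \eqref{eq:theta}
that $kf(k)$ has the symbol
\begin{equation}\label{eq:X}
 (XR)(r)=rR(r)+\theta(r)R(r+1).
\end{equation}
Therefore $\sum_jB_j\widetilde v_j$ has the symbol
$\Phi\BB=\sum_jB_j(X)E_{\beta_j}$.

For any $\nn\in\Nzero^q$, set
\[
 Q_\nn(r)=\prod_{h=1}^q(r+\beta_h)_{\nu_h},\qquad
 W_\nn=\{p/Q_\nn:\ p\text{ a polynomial},\ \deg p<\abs\nn\}.
\]
Thus $R\in W_\nn$ means that $Q_\nn R$ is a polynomial and $R(\infty)=0$.
These spaces increase with $\nn$.

\begin{lemma}[One multiplication]\label{lem:key}
For every $\nn$ we have $XW_\nn\subset W_{\nn+\one}$. Consequently $\Phi$
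maps $\mathcal P_\mm$ into $W_\mm$.
\end{lemma}

\begin{proof}
Let $R\in W_\nn$. The polynomial $Q_{\nn+\one}(r)=Q_{\one}(r)Q_\nn(r+1)$
clears the denominators of both terms in \eqref{eq:X}. The first term has a
finite limit at infinity. The second has the opposite limit, since
$\theta(r)/r\to-1$. So $XR\in W_{\nn+\one}$. By iteration and
\eqref{eq:near}, $X^sE_{\beta_j}\in W_{\ee_j+s\one}\subset W_\mm$ for
$s<m_j$.
\end{proof}

\subsection{The type-II polynomial}

For $d\le N$, define
\[
 A^{\mathrm H}_\mm(k)=\pFq{q+2}{q+1}{-d,-k,\bbeta+\mm}{-N,\A}{1}
 =\sum_{\ell=0}^d(-1)^\ell\binom d\ell
 \frac{(\bbeta+\mm)_\ell}{(\A)_\ell}\frac{\fall k\ell}{\fall N\ell}.
\]

\begin{theorem}[Type-II polynomial and Bernstein identity]\label{thm:II}
The polynomial $A^{\mathrm H}_\mm$ has degree $d$, equals one at $k=0$, and
satisfies
\[
 \sum_{k=0}^Nk^sA^{\mathrm H}_\mm(k)v_j(k)=0\quad(0\le s<m_j),\qquad
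 \mathscr B_NA^{\mathrm H}_\mm=\pFq{q+1}{q}{-d,\bbeta+\mm}{\A}{x}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $k^sv_j$ has a symbol $p/Q_\mm$ with $\deg p<d$.
Since $(\bbeta+\mm)_\ell/(\bbeta)_\ell=Q_\mm(\ell)/Q_\mm(0)$,
\[
 \sum_{k=0}^NA^{\mathrm H}_\mm(k)\,k^sv_j(k)
 =\frac1{Q_\mm(0)}\sum_{\ell=0}^d(-1)^\ell\binom d\ell p(\ell)=0.
\]
The other assertions follow from the definition and from
$\mathscr B_N\fall k\ell=\fall N\ell x^\ell$.
\end{proof}

\subsection{The type-I form and normality}

For $d\le N+1$, define a sequence $\mathcal B^{\mathrm H}_\mm$ by
\begin{equation}\label{eq:pgf}
 \sum_{k=0}^N\mathcal B^{\mathrm H}_\mm(k)z^k
 =-\fall Nn\frac{(\A)_n}{(\bbeta)_{\mm+n}}(1-z)^n
 \pFq{q+1}{q}{n-N,\A+n}{\bbeta+\mm+n}{1-z}.
\end{equation}
Consider the following two conditions.
\begin{itemize}
\item[(N1)] The $\beta_j$ with $j$ active are pairwise distinct.
\item[(N2)] $A_h-\beta_j\notin\{1,\dots,m_j-1\}$ for all $h,j$.
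\end{itemize}

\begin{theorem}[Type-I form and exact normality criterion]\label{thm:normal}
Let $d\le N+1$.
\begin{enumerate}
\item The sequence $\mathcal B^{\mathrm H}_\mm$ has the symbol
$T=-(-r)_n/Q_\mm(r)\in W_\mm$. In particular, its moments vanish below order
$n$ but not at order $n$.
\item The index $\mm$ is normal if and only if \textup{(N1)} and
\textup{(N2)} hold. In that case
$\mathcal B^{\mathrm H}_\mm=\sum_jB_j\widetilde v_j$ for exactly one
$\BB\in\mathcal P_\mm$, namely $\BB=\Phi^{-1}T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The factorial moment of order $r$ is the coefficient of $(z-1)^r/r!$ in
\eqref{eq:pgf}. This coefficient is
$-(-r)_n\fall Nr(\A)_r/(\bbeta)_{\mm+r}=\mu(r)T(r)$.

(ii) An element of $W_\mm$ is determined by its values at $0,\dots,n$, and
$\mu$ does not vanish there. So $\mm$ is normal if and only if
$\Phi\colon\mathcal P_\mm\to W_\mm$ is bijective. Both spaces have
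dimension $d$.

Assume (N1) and (N2), and let $\Phi\BB=0$. We prove $\BB=0$ by induction on
$\max_jm_j$. If this maximum is one, the $B_j$ are constants and (N1)
suffices. Otherwise all $j$ are active. Write $\BB=\BB(0)+k\widetilde\BB$
with $\widetilde\BB\in\mathcal P_{\mm-\one}$, and put
$R=\Phi\widetilde\BB\in W_{\mm-\one}$. Then $XR=-\sum_jB_j(0)E_{\beta_j}$,
so
\[
 Q_{\one}(r)(XR)(r)=rQ_{\one}(r)R(r)+(N-r)R(r+1)\prod_h(r+A_h)
\]
is a polynomial. Suppose $R\ne0$. Its leftmost pole has the form
$1-\beta_j-t$ with $1\le t<m_j$. At $r=-\beta_j-t$ the first term on the
right is regular, while the second has a pole by (N2). This contradiction
gives $R=0$. Now $\widetilde\BB=0$ by induction, and $\BB(0)=0$ by (N1).

Conversely, if (N1) fails, two active weights coincide. Suppose that
$A_h=\beta_j+t$ with $1\le t<m_j$. When $\nu_j=t$, the factor $r+A_h$ of
$\theta$ cancels the factor $r+\beta_j+t$ of $Q_{\nn+\one}$, so
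$XW_\nn\subset W_{\nn+\one-\ee_j}$. In the iteration of
Lemma~\ref{lem:key}, the $j$th entry of the index therefore never exceeds
$t$. The image of $\Phi$ lies in $W_{\mm-\ee_j}$, which has dimension $d-1$.
\end{proof}

\begin{remark}[Coincident poles]
The hypotheses of \cite[Theorem~4.6]{Manas} amount to (N2) together with
the requirement that all $d$ numbers $\beta_J+K$, $0\le K<m_J$, be distinct.
Condition (N1) is weaker, since it allows nonzero integer differences
between the $\beta_j$. For $q=1$, the classical Hahn case, (N1) and (N2)
always hold.
\end{remark}

\subsection{The hypergeometric components}

Assume (N2), and assume that the numbers $\xi=\beta_J+K$, $0\le K<m_J$, are
distinct. Then $T=\sum_{J,K}\pi_{J,K}E_{\beta_J+K}$, with the residues
\[
 \pi_{J,K}=\frac{(-1)^{K+1}(\xi)_n}
 {K!\,(m_J-1-K)!\prod_{h\ne J}(\beta_h-\xi)_{m_h}}.
\]
Put $\mathcal D_{j,J,0}=\delta_{j,J}$. If $1\le K<m_J$, all indices are
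active, so the $\beta_h$ are distinct and $\theta(-\xi)$ is finite and
nonzero. In this case put
\begin{equation}\label{eq:D}
 \mathcal D_{j,J,K}
 =\frac{\Res_{r=-\beta_j}\theta}{(\beta_j-\xi)\,\theta(-\xi)}
 =\frac{(N+\beta_j)\prod_h(A_h-\beta_j)\prod_{h\ne j}(\beta_h-\xi)}
 {(N+\xi)\prod_h(A_h-\xi)\prod_{h\ne j}(\beta_h-\beta_j)}.
\end{equation}
Finally, define
\begin{equation}\label{eq:C}
 \mathcal C_{j,J,K}(k)=\sum_{i=0}^K\mathcal D_{j,J,i}
 \prod_{t=i+1}^K\frac{k+\beta_J+t-1}{\theta(-\beta_J-t)},\qquad
 S_{j,J}=\sum_{K=0}^{m_J-1}\pi_{J,K}\,\mathcal C_{j,J,K}.
\end{equation}

\begin{theorem}[Closed type-I components]\label{thm:components}
Under these assumptions, $B_j=\sum_JS_{j,J}$. For $K\ge1$ and
$\xi=\beta_J+K$,
\begin{equation}\label{eq:CF}
 \mathcal C_{j,J,K}(k)=\mathcal D_{j,J,K}\,
 \pFq{q+2}{q+1}{1,\ 1-k-\xi,\ \bbeta+1-\xi-\ee_j}{1-N-\xi,\ \A+1-\xi}{1},
\end{equation}
where the series stops at order $K-i_0$, with $i_0=1-\delta_{j,J}$. If
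$m_J\le i_0$, then $S_{j,J}=0$. Otherwise, with $\eta=\beta_J+i_0$, it is
the terminating Kamp\'e de F\'eriet series
\begin{equation}\label{eq:KdF}
 S_{j,J}(k)=\pi_{J,i_0}\mathcal D_{j,J,i_0}
 \sum_{\substack{s,t\ge0\\ s+t<m_J-i_0}}
 \frac{(\eta+n)_{s+t}(\eta+k)_{s+t}(\eta+1-\bbeta-\mm)_{s+t}}
 {(\eta)_{s+t}(\eta+N+1)_{s+t}(\eta+1-\A)_{s+t}}\,
 \frac{(\eta+N)_s(\eta-\A)_s}{(\eta+k)_s(\eta-\bbeta+\ee_j)_s}.
\end{equation}
Both are identities of rational functions of the parameters, and
\eqref{eq:C} gives the values at removable singularities.
\end{theorem}

\begin{proof}
Let $\xi=\beta_J+K$ with $1\le K<m_J$. By \eqref{eq:X},
\begin{equation}\label{eq:step}
 (X+\xi-1)E_{\xi-1}=1+\frac{\theta(r)}{r+\xi}
 =\theta(-\xi)\Bigl(E_\xi-\sum_j\mathcal D_{j,J,K}E_{\beta_j}\Bigr).
\end{equation}
The last step is the partial-fraction expansion of a function that vanishes
at infinity. Solving for $E_\xi$ and using induction on $K$, we get
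$E_{\beta_J+K}=\sum_j\mathcal C_{j,J,K}(X)E_{\beta_j}$. Also
$\deg\mathcal C_{j,J,K}\le K-i_0<m_j$ by \eqref{eq:near}. Multiplying by
$\pi_{J,K}$ and summing gives $\Phi^{-1}T=(\sum_JS_{j,J})_j$.

Now let $c_{K,i}$, for $i_0\le i\le K$, be the terms of the double sum
$S_{j,J}$. With $\xi=\beta_J+K$ and $\zeta=\beta_J+i$, the displayed values
of $\pi$, $\mathcal D$, and $\theta$ give
\[
 \frac{c_{K+1,i}}{c_{K,i}}
 =\frac{(\xi+n)(\xi+k)\prod_h(\xi+1-\beta_h-m_h)}
 {\xi(\xi+N+1)\prod_h(\xi+1-A_h)},\qquad
 \frac{c_{K,i+1}}{c_{K,i}}
 =\frac{(\zeta+N)\prod_h(\zeta-A_h)}
 {(\zeta+k)\prod_h(\zeta-\beta_h+\delta_{h,j})}.
\]
Summing downwards from $i=K$ yields \eqref{eq:CF}. Putting $i=i_0+s$ and
$K=i_0+s+t$ yields \eqref{eq:KdF}.
\end{proof}

\section{The families of the scheme}
\label{sec:families}

We now attach symbols and an operator $X$ to each family in
\eqref{eq:scheme}. The arguments of Section~\ref{sec:Hahn} then apply to all
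of them together.

The weights $w_j$ are described as probability laws. In the tables,
$G_\alpha$ is a standard gamma variable of shape $\alpha$, and $\mathcal N$
is a centered normal variable of variance $1/2$. The beta, gamma, and normal
variables are independent, and a law with a random parameter means the
corresponding mixture. Every law in the tables has a finite moment
generating function near zero.

Each family has an integer $q'\in\{q-1,q\}$ and numbers $\lambda_h>0$ for
$h\le q'$. If $q'<q$ we put $\lambda_q=0$. Set $\kappa=1$ for discrete
families and $\kappa=0$ for continuous ones, and write
\[
 R_j(r)=\frac1{1+\lambda_jr},\qquad
 \phi_\ell(x)=\prod_{i=0}^{\ell-1}(x-\kappa i),\qquad
 \Delta_\varepsilon f(r)=\frac{f(r+\varepsilon)-f(r)}\varepsilon,\qquad
 \Delta_0f=f'.
\]
In each case we define a bilinear pairing between polynomials $P$ and
symbols $R$, and an operator $X$, such that
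\begin{equation}\label{eq:pairing}
 \int P\dd w_j=\pair P{R_j},\qquad
 \pair{xP}R=\pair P{XR},\qquad \pair1R=R(0).
\end{equation}

\subsection{The unreflected families}

For $h\le q'$ let $0<A_h<\beta_h$ and $\lambda_h=1/\beta_h$. Let $Y_j$ be
the beta product of Section~\ref{sec:notation} restricted to $h\le q'$, and
put $\varrho(r)=\prod_{h\le q'}(r+A_h)/(r+\beta_h)$. The other parameters
satisfy $0<c<1$ and $a,\tau,A_q>0$.
\[
\begin{array}{llll}
\toprule
 \text{family}&q'&w_j&\theta(r)\\
\midrule
 \mathrm H&q&\operatorname{Binomial}(N,Y_j)&(N-r)\varrho(r)\\
 \mathrm J&q&Y_j&\varrho(r)\\
 \mathrm K&q-1&\operatorname{Binomial}(N,cY_j)&c(N-r)\varrho(r)\\
 \mathrm{MII}&q-1&\operatorname{Poisson}(\tau G_{A_q}Y_j)&\tau(r+A_q)\varrho(r)\\
 \mathrm{CII}&q-1&\operatorname{Poisson}(aY_j)&a\varrho(r)\\
 \mathrm{LI}&q-1&G_{A_q}Y_j&(r+A_q)\varrho(r)\\
\bottomrule
\end{array}
\]
Put $\mu(\ell)=\theta(0)\cdots\theta(\ell-1)$ and
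$\pair{\phi_\ell}R=\mu(\ell)R(\ell)$. The laws
$\operatorname{Binomial}(N,y)$ and $\operatorname{Poisson}(y)$ have factorial
moments $\fall N\ell y^\ell$ and $y^\ell$, and
$x\phi_\ell=\kappa\ell\phi_\ell+\phi_{\ell+1}$. Hence \eqref{eq:pairing}
holds with
\begin{equation}\label{eq:Xu}
 (XR)(r)=\kappa rR(r)+\theta(r)R(r+1).
\end{equation}

\subsection{The reflected families}

For $h\le q'$ let $\delta_h>0$, and put
\[
 Z_j=\sum_{h\le q'}\lambda_hG_{\delta_h+\delta_{h,j}},\qquad
 F_0(r)=\prod_{h\le q'}(1+\lambda_hr)^{-\delta_h},\qquad
 \psi(r)=\sum_{h\le q'}\frac{\delta_h\lambda_h}{1+\lambda_hr}.
\]
The parameters used in \cite{Manas} are $c_h=\lambda_h/(1+\lambda_h)$ in the
discrete cases and $\rho_h=1/\lambda_h$ in the continuous ones.
\[
\begin{array}{lllllll}
\toprule
 \text{family}&q'&w_j&g(r,x)&F(r)&\sigma(r)&u(r)\\
\midrule
 \mathrm{MI}&q&\operatorname{Poisson}(Z_j)&(1-r)^x&F_0&r-1&(1-r)\psi\\
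 \mathrm{LII}&q&Z_j&\e^{-rx}&F_0&-1&\psi\\
 \mathrm{CI}&q-1&\operatorname{Poisson}(a+Z_j)&(1-r)^x&\e^{-ar}F_0&r-1&(1-r)(a+\psi)\\
 \mathrm{He}^\pm&q-1&\pm(Z_j+\mathcal N)&\e^{\mp rx}&\e^{r^2/4}F_0&\mp1&\pm(\psi-r/2)\\
\bottomrule
\end{array}
\]
In each row $\int g(r,x)\dd w_j(x)=F(r)R_j(r)$ near $r=0$, and
$g(r,x)=\sum_\ell(\sigma(0)r)^\ell\phi_\ell(x)/\ell!$. Define the pairing by
the power series identity $\pair{g(r,\cdot)}R=F(r)R(r)$. Since
$xg=\sigma\,\partial_rg$, \eqref{eq:pairing} holds with
\begin{equation}\label{eq:Xr}
 XR=\sigma\,(FR)'/F=uR+\sigma R'.
\end{equation}

\subsection{The common operator}

A \emph{datum} consists of numbers
$\varepsilon,\lambda_1,\dots,\lambda_q\ge0$ and polynomials $\sigma$ and $U$
with $\deg\sigma\le1$ and $\deg U\le q$. Put $b(r)=\prod_h(1+\lambda_hr)$ and
$u=U/b$, and define
\begin{equation}\label{eq:Xg}
 (XR)(r)=u(r)R(r+\varepsilon)+\sigma(r)\Delta_\varepsilon R(r),\qquad
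 \pair PR=(P(X)R)(0).
\end{equation}
The operator \eqref{eq:Xr} is the case $\varepsilon=0$. The operator
\eqref{eq:Xu} is the case $\varepsilon=1$, $\sigma=-\kappa r$,
$u=\kappa r+\theta$. The bound $\deg U\le q$ holds because, by the tables,
\begin{equation}\label{eq:growth}
 u(r)=\mathrm O(1)\ \text{ if }q'=q,\qquad
 u(r)\sim u_\infty r\ \text{ with }u_\infty\ne0\ \text{ if }q'=q-1
 \qquad(r\to\infty).
\end{equation}
By \eqref{eq:pairing}, the pairing in \eqref{eq:Xg} agrees with those
already defined. From now on, for any datum, put
\[
 Q_\nn(r)=\prod_{h=1}^q\prod_{t=0}^{\nu_h-1}\bigl(1+\lambda_h(r+t\varepsilon)\bigr),
 \qquad W_\nn=\{p/Q_\nn:\deg p<\abs\nn\},\qquad
 \Phi\BB=\sum_jB_j(X)R_j.
\]
For the Hahn-like family this only rescales the $Q_\nn$ and the weights of
Section~\ref{sec:Hahn}. We use the basis $r^i/Q_\nn$ of $W_\nn$ and the
monomial basis of $\mathcal P_\mm$.

\begin{lemma}[Dependence on the datum]\label{lem:datum}
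For every datum, $XW_\nn\subset W_{\nn+\one}$ and
$\Phi\mathcal P_\mm\subset W_\mm$. The matrix of $\Phi$ and the numbers
$\pair{x^\ell}{r^i/Q_\nn}$, $i<\abs\nn$, are continuous functions of the
datum.
\end{lemma}

\begin{proof}
Put $b_\nn(r)=\prod_h(1+\lambda_h(r+\nu_h\varepsilon))$. Then
$Q_{\nn+\one}(r)=b(r)Q_\nn(r+\varepsilon)=b_\nn(r)Q_\nn(r)$, so
\[
 Q_{\nn+\one}\,X(p/Q_\nn)=U(r)\,p(r+\varepsilon)
 +\sigma\Bigl(b\,\Delta_\varepsilon p-\frac{b_\nn-b}\varepsilon\,p\Bigr).
\]
The quotient $(b_\nn-b)/\varepsilon$ is a polynomial in $r$, $\varepsilon$,
and the $\lambda_h$, of degree less than $q$ in $r$. The identity therefore
extends to $\varepsilon=0$. Its right side has degree at most $\deg p+q$ and
depends polynomially on the datum. Now iterate, using \eqref{eq:near} and
$Q_\nn(0)\ge1$.
\end{proof}

\subsection{Explicit formulas and normality}

For the unreflected families, define
\begin{equation}\label{eq:PTu}
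 P_\mm=\sum_{\ell=0}^d(-1)^{d-\ell}\binom d\ell
 \frac{Q_\mm(\ell)}{Q_\mm(d)}\,\theta(\ell)\cdots\theta(d-1)\,\phi_\ell,
 \qquad
 T_\mm=\frac{Q_\mm(n)}{n!\,\mu(n)}\,\frac{\fall rn}{Q_\mm(r)}.
\end{equation}
For the reflected families, define
\begin{equation}\label{eq:PTr}
 P_\mm(x)=\sigma(0)^d\,\partial_r^d
 \Bigl[\frac{Q_\mm(r)g(r,x)}{F(r)}\Bigr]_{r=0},\qquad
 T_\mm=\frac{\sigma(0)^n}{n!}\,\frac{r^n}{Q_\mm(r)}.
\end{equation}
Let $w_*$ be the law in the same row of the table, with $\delta_{h,j}$
omitted and with $N,A_h,\beta_h,\delta_h$ replaced by $N-n$, $A_h+n$,
$\beta_h+m_h+n$, $\delta_h+m_h$. Define a distribution by the Rodrigues
formula
\begin{equation}\label{eq:Rodrigues}
 \mathcal B_\mm[f]=\frac1{n!}\int\Delta_\kappa^nf\dd w_*.
\end{equation}
These are the polynomials and forms of \cite{Manas}, normalized so that
$P_\mm$ is monic and the $n$th moment of $\mathcal B_\mm$ is one.

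\begin{theorem}[Orthogonality for every family]\label{thm:families}
Consider any family in the tables, with $d\le N+1$ for $\mathrm H$ and
$\mathrm K$.
\begin{enumerate}
\item The matrix $M=(\pair{x^\ell}{r^i/Q_\mm})_{0\le\ell,i<d}$ is
invertible.
\item We have $\pair{P_\mm}R=0$ for all $R\in W_\mm$. Hence $P_\mm$ is a
monic type-II polynomial.
\item We have $\mathcal B_\mm[x^\ell]=\pair{x^\ell}{T_\mm}$ for all $\ell$,
and this equals $\delta_{\ell,n}$ for $\ell\le n$.
\item The index $\mm$ is normal if and only if the active $\lambda_j$ are
distinct and, for an unreflected family, \textup{(N2)} holds for the $A_h$
and $\beta_j$ of that family. In that case $\Phi$ is bijective and
$\mathcal B_\mm=\sum_jB_jw_j$ with $\BB=\Phi^{-1}T_\mm$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $\pair{\phi_\ell}{p/Q_\mm}=0$ for $\ell<d$. Then $p$
vanishes at $0,\dots,n$ in the unreflected case, and to order $d$ at zero in
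the reflected case. If $\deg p<d$, then $p=0$.

(ii) In the two cases, $\pair{P_\mm}{p/Q_\mm}$ equals
$\mu(d)\Delta_1^dp(0)/Q_\mm(d)$ and $\sigma(0)^dp^{(d)}(0)$. Both vanish for
$\deg p<d$. Orthogonality follows from $\Phi\mathcal P_\mm\subset W_\mm$.

(iii) In the unreflected case,
$\Delta_\kappa^n\phi_\ell=\fall\ell n\phi_{\ell-n}$. The shift of parameters
replaces $\theta(r)$ by $\theta(r+n)Q_\mm(r+n)/Q_\mm(r+n+1)$, so
$\int\phi_{\ell-n}\dd w_*=\mu(\ell)Q_\mm(n)/(\mu(n)Q_\mm(\ell))$ for
$\ell\ge n$. In the reflected case, $\Delta_\kappa$, acting on $x$,
multiplies $g$ by $\sigma(0)r$, and $\int g\dd w_*=F/Q_\mm$. This proves the
first assertion. The second is clear from \eqref{eq:Rodrigues}.

(iv) By (i), normality means that $\Phi$ is bijective. Necessity of the
conditions is proved exactly as in Theorem~\ref{thm:normal}. For
sufficiency, the induction given there needs only the following fact: if the
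$\lambda_j$ are distinct and $0\ne R\in W_{\mm-\one}$, then $XR$ is not a
linear combination of the $R_j$. There are three cases.

If $R(\infty)\ne0$, then $q'=q-1$. By \eqref{eq:Xg} and \eqref{eq:growth},
$XR\sim u_\infty rR$ is unbounded at infinity, whereas the $R_j$ are bounded
there. If $R(\infty)=0$ and the family is unreflected, the leftmost-pole
argument applies unchanged, since the zeros of $b\theta$ lie among $N$ and
the $-A_h$. If $R(\infty)=0$ and the family is reflected, $R$ has a pole of
some order $t\ge1$ at some $-1/\lambda_j$. By \eqref{eq:Xr}, $XR$ has a pole
of order $t+1\ge2$ there, because $(t+\delta_j)\sigma(-1/\lambda_j)\ne0$.

Finally, $\mathcal B_\mm$ and $\sum_jB_jw_j$ have the same moments. Their
Fourier transforms are holomorphic in a strip around the real axis, so they
coincide.
\end{proof}

\subsection{Components and sectors}

Call $\mm$ \emph{separated} if the polynomials $Q_{m_J\ee_J}$ are pairwise
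coprime. By partial fractions, this is equivalent to
\begin{equation}\label{eq:sum}
 W_\mm=W_{m_1\ee_1}\oplus\dots\oplus W_{m_q\ee_q}.
\end{equation}
If $\lambda_q=0$, the last summand consists of polynomials; it is the part
at infinity. For a normal separated index, write $T_\mm=\sum_JT_J$ according
to \eqref{eq:sum}. The $J$th \emph{sector} of $\BB$ is $\Phi^{-1}T_J$. For
the Hahn-like family its entries are the $S_{j,J}$ of \eqref{eq:C}, up to
normalization.

Choose a partial-fraction basis
$\chi_{J,K}\in W_{(K+1)\ee_J}\setminus W_{K\ee_J}$, $0\le K<m_J$, of
$W_\mm$. Choose also polynomials $p_K$ of degree $K$, so that the $p_K\ee_J$
form a basis of $\mathcal P_\mm$. In these bases, split the matrix of $\Phi$
into its diagonal part $\Phi_0$ and the remainder $\Phi_1$.

\begin{proposition}[Finite formulas for the components]\label{prop:finite}
Let $\mm$ be normal and separated.
\begin{enumerate}
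\item For every family, the components and their sectors are obtained by
applying to $T_\mm$ and to the $T_J$ the finite sum
\[
 \Phi^{-1}=\sum_{0\le s<\max_jm_j}(-\Phi_0^{-1}\Phi_1)^s\,\Phi_0^{-1}.
\]
\item For an unreflected family and $J\le q'$, the simple fractions that
make up $T_J$ satisfy
\[
 E_{\beta_J+K}=\sum_{j\le q'}\mathcal C_{j,J,K}(X)E_{\beta_j}
 +\sum_{j>q'}\mathcal C_{j,J,K}(X)1.
\]
Here $\mathcal C_{j,J,K}$ is the hypergeometric sum \eqref{eq:C} with
numerators $x+\kappa(\beta_J+t-1)$. For $K\ge1$, the coefficient
$\mathcal D_{j,J,K}$ is the residue quotient in \eqref{eq:D} if $j\le q'$,
and is $-u_\infty/\theta(-\beta_J-K)$ if $j>q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $p_K(X)R_J$ lies in $W_{\ee_J+K\one}$, which is spanned by
$\chi_{J,K}$ and the $\chi_{h,s}$ with $s<K$. Thus $\Phi_1$ strictly lowers
$K$, and $\Phi_0$ is invertible because $\Phi$ is. This proves (i). For
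(ii), the first equality in \eqref{eq:step} becomes
$(X+\kappa(\xi-1))E_{\xi-1}=\kappa+\theta(r)/(r+\xi)$. The partial-fraction
expansion gains the constant $u_\infty$ when $q'<q$, and the induction is
unchanged.
\end{proof}

Written out entry by entry, (i) is a sum over increasing chains of indices,
which is how \cite{Manas} presents the reflected components. With
$p_K=\phi_K$ and $\chi_{J,K}=E_{\beta_J+K}$, it solves the Hahn-like residue
recursion of \cite[Theorem~4.6]{Manas}.

\section{Confluence along the twelve arrows}
\label{sec:confluence}

It remains to check that the data converge along each arrow. The limits of
the polynomials and forms then require no further calculation.

Write the variables of the source family as $x_0+\gamma x$ and $\alpha r$,
where $x$ and $r$ are the new variables and $\alpha>0$. Use
$R(r)=R(r+\varepsilon)-\varepsilon\Delta_\varepsilon R(r)$ in \eqref{eq:Xg}.
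The substitution $R(r)\mapsto R(\alpha r)$ then turns $(X-x_0)/\gamma$ into
the operator of the datum
\begin{equation}\label{eq:rescale}
 \widehat\varepsilon=\frac\varepsilon\alpha,\qquad
 \widehat\lambda_h=\alpha\lambda_h,\qquad
 \widehat\sigma(r)=\frac{\sigma(\alpha r)+\varepsilon x_0}{\alpha\gamma},\qquad
 \widehat u(r)=\frac{u(\alpha r)-x_0}\gamma.
\end{equation}
It also carries $R_j$ and $W_\nn$ to their counterparts for this datum.

The next table lists the scalings of \cite{Manas}, with $L\to\infty$.
Parameters not mentioned stay fixed. In the last five rows, $\lambda_h$ and
$\delta_h$ are the parameters of the target, and $h\le q'$.
\[
\begin{array}{lll}
\toprule
 \text{arrow}&\text{source parameters}&(x_0,\gamma,\alpha)\\
\midrule
 \mathrm H\to\mathrm J&N=L&(0,L,1)\\
 \mathrm H\to\mathrm K&A_q=cL,\ \beta_q=L&(0,1,1)\\
 \mathrm H\to\mathrm{MII}&N=L,\ \beta_q=A_q+L/\tau&(0,1,1)\\
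 \mathrm K\to\mathrm{CII}&N=L,\ c=a/L&(0,1,1)\\
 \mathrm{MII}\to\mathrm{CII}&A_q=L,\ \tau=a/L&(0,1,1)\\
 \mathrm{MII}\to\mathrm{LI}&\tau=L&(0,L,1)\\
 \mathrm{MI}\to\mathrm{CI}&\delta_q=L,\ \lambda_q=a/L&(0,1,1)\\
\midrule
 \mathrm H\to\mathrm{MI}&N=L,\ A_h\sim L/\lambda_h,\ \beta_h=A_h+\delta_h&(L,-1,L)\\
 \mathrm K\to\mathrm{CI}&\text{the same, and }c=1-a/L&(L,-1,L)\\
 \mathrm{CII}\to\mathrm{He}^-&a=L^2/2,\ A_h=L/(2\lambda_h),\ \beta_h=A_h+\delta_h&(a,L,L/2)\\
\midrule
 \mathrm{MI}\to\mathrm{LII}&L\lambda_h\text{ in place of }\lambda_h&(0,L,1/L)\\
 \mathrm{CI}\to\mathrm{He}^+&\text{the same, and }a=L^2/2&(a,L,1/L)\\
\bottomrule
\end{array}
\]

\begin{lemma}[Convergence of the data]\label{lem:arrows}
Along each arrow, the datum \eqref{eq:rescale} tends to the datum of the
target.
\end{lemma}

\begin{proof}
The limits of $\widehat\varepsilon$ and $\widehat\lambda_h$ are read from
the table. Since $\deg U\le q$, it suffices to find the limits of
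$\widehat\sigma(r)$ and $\widehat u(r)$ for each $r>0$. In the first six
rows, $\kappa/\gamma$ and $\theta/\gamma$ tend to the $\kappa$ and $\theta$
of the target. In the seventh, the last term of $\psi$ tends to $a$.

In the next three rows $\alpha/\beta_h\to\lambda_h$, so
\[
 \varrho(\alpha r)=\prod_{h\le q'}\Bigl(1-\frac{\delta_h}{\alpha r+\beta_h}\Bigr)
 =1-\frac{\psi(r)}\alpha+\mathrm o(\alpha^{-1}).
\]
For $\mathrm K\to\mathrm{CI}$ we have $\widehat\sigma=r-1$ and
$\widehat u=L(1-r)(1-c\varrho(Lr))\to(1-r)(a+\psi)$. The same formulas with
$c=1$ and $a=0$ apply to $\mathrm H\to\mathrm{MI}$. For
$\mathrm{CII}\to\mathrm{He}^-$ we have $\widehat\sigma=1-r/L$ and
$\widehat u=r/2-\alpha(1-\varrho(\alpha r))\to r/2-\psi$.

In the last two rows $\widehat\sigma=r/L-1$, while $\widehat u$ equals
$(1-r/L)\psi$ and $(1-r/L)\psi-r/2$, respectively.
\end{proof}

We use the method of moments in the following form
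\cite[Theorems~30.1 and~30.2]{Billingsley}. Let $w$ be a probability law
whose moment generating function is finite near zero. Probability laws whose
moments all converge to those of $w$ converge weakly to $w$.

Below, a superscript $L$ marks objects of the source family, and a hat marks
the image of a measure under $y\mapsto(y-x_0)/\gamma$.

\begin{theorem}[The confluence scheme]\label{thm:scheme}
Fix a near-diagonal $\mm$ and one of the twelve arrows, with $d\le N+1$ for
$\mathrm H\to\mathrm K$. As $L\to\infty$, the following limits hold.
\begin{enumerate}
\item $\widehat w_j^L\to w_j$ in every moment and weakly.
\item $\gamma^{-d}P_\mm^L(x_0+\gamma x)\to P_\mm(x)$ coefficientwise.
\item $\gamma^n\widehat{\mathcal B}_\mm^L\to\mathcal B_\mm$ in every moment
and against every $f\in C_c^\infty(\mathbb R)$.
\item If $\mm$ is normal for the target, it is normal for the source for
large $L$, and $\gamma^nB_j^L(x_0+\gamma x)\to B_j(x)$ coefficientwise.
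\item If $\mm$ is also separated for the target, it is separated for the
source for large $L$, and the limit in \textup{(iv)} holds for each sector.
\end{enumerate}
For a discrete target, \textup{(i)} and \textup{(iii)} imply convergence at
every lattice point.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:datum} and~\ref{lem:arrows}, the matrix of $\Phi$ and all
the numbers $\pair{x^\ell}{r^i/Q_\nn}$ for the rescaled datum converge to
those of the target. Taking $\nn=\ee_j$ and applying the method of moments
proves (i).

By Theorem~\ref{thm:families}, the rescaled type-II polynomial is monic and
annihilates $W_\mm$. The rescaled symbol $\gamma^nT_\mm^L(\alpha r)$ lies in
$W_\mm$ and has moments $\delta_{\ell,n}$ for $\ell\le n$. These conditions
are linear systems with matrices $M^{\mathsf T}$ and $M$ and convergent
right sides, and $M$ is invertible at the target. By Cramer's rule, the
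polynomial and the numerator of the symbol converge. This proves (ii) and
the moment assertion in (iii).

Cramer's rule applied to $\Phi\BB=T_\mm$ proves (iv). For (v), the matrix of
the addition map $\bigoplus_JW_{m_J\ee_J}\to W_\mm$ is polynomial in
$\varepsilon$ and the $\lambda_h$. It is invertible at the target, and hence
for large $L$. So the numerator of each $T_J$ converges, and
$\Phi^{-1}T_J$ converges with it.

Only the test functions in (iii) remain. Every source is discrete, so
\eqref{eq:Rodrigues} gives
\[
 \gamma^n\widehat{\mathcal B}_\mm^L[f]
 =\frac1{n!}\int\Delta_{1/\abs\gamma}^nf\dd\widetilde w^L,
\]
where $\widetilde w^L$ is the probability law $\widehat w_*^L$, translated
by $-n$ when $\gamma=-1$. The step $1/\abs\gamma$ tends to the $\kappa$ of
the target. By triangularity, each monomial is $\Delta_{1/\abs\gamma}^n$ of
a polynomial of fixed degree with convergent coefficients. The moment
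assertion therefore shows that $\widetilde w^L\to w_*$ in every moment, and
hence weakly. Since $\Delta_{1/\abs\gamma}^nf\to\Delta_\kappa^nf$ uniformly
for $f\in C_c^\infty(\mathbb R)$, (iii) follows.
\end{proof}

\section{Conclusions}

The Hahn-like formulas rest on the inclusion $XW_\nn\subset W_{\nn+\one}$,
and their confluence rests on the continuity of this map in the datum. In
the basis $r^i/Q_\mm$ nothing diverges when poles merge ($\varepsilon\to0$)
or move to infinity ($\lambda_q\to0$). For this reason the cancellations
between divergent hypergeometric terms never have to be followed.

Near-diagonality is used through \eqref{eq:near}. The method gives no
information about other multi-indices, and perfectness of these systems is
not addressed.

\end{document}
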